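# A short proof of the Dichotomy Principle for the algebraic bo-resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dichotomy Principle of Beaudry, Behrens, Bhattacharya, Culver and Xu determines which classes in the cohomology of the mod 2 Steenrod algebra are detected by $v_1$-torsion in the algebraic bo-resolution. We prove it by a diagram chase in the exact couple, without computing any differential. The proof also shows that every Adams periodicity operator preserves and reflects bo-filtration, and that the criterion for being good needs no hypothesis about the 1/3-line.

## 1. Introduction

The algebraic bo-resolution is a spectral sequence converging to the cohomology $\mathrm{Ext}_A(\mathbb F_2)$ of the mod 2 Steenrod algebra. In [2] a nonzero class is called *evil* if it is detected by a $v_1$-torsion element of the $E_1$-term, and *good* otherwise. The main theorem of [2] is the following. All definitions are recalled in §2.

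**Theorem A (Dichotomy Principle).** *Let $0\neq x\in \mathrm{Ext}_A^{s,t}(\mathbb F_2)$.*

1. *If $x$ is $v_1$-torsion, it is evil.*
2. *If $x$ lies above the 1/3-line, that is, $t-s<3s$, then it is good and $v_1$-periodic.*
3. *Suppose $x$ is $v_1$-periodic and $t>s$. There is an $m$ for which $y=v_1^mx$ is defined and lies above the 1/3-line. Every such $y$ is nonzero, and if it has bo-filtration $n$, then $x$ is good if and only if $s\ge n$.*

As in [2, §7], part 3 concerns positive stems, because the operators $v_1^m$ are not defined on the 0-stem. The classes in the 0-stem are all good and $v_1$-periodic.

**Previous work.** The only proof I know is the original one [2, §§4–7]. It uses an explicit formula for $d_1$ and weight spectral sequences to analyse the resolutions of $\mathbb F_2$, of $H=H_*H\mathbb Z$, and of $\bar H=H/\mathbb F_2$. It matches all higher differentials for $\bar H$ with those for $\mathbb F_2$, in four cases, using the geometric boundary theorem. It then proves the principle for $\bar H$ by induction over the pages of a refined ("agathokakological") spectral sequence, and transfers it back to $\mathbb F_2$. The same authors later gave an easier proof of an analogue for the tmf-resolution of a type 2 complex [3, Theorem 7.3.8]. They note there that it relies on a fact with no counterpart in the present setting.

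**What is new.** We give a direct proof of the following sharper statement. Here $F^n$ denotes the classes of bo-filtration at least $n$, including zero.

**Theorem B.** *Let $0\ne x\in\mathrm{Ext}^{s,t}_A(\mathbb F_2)$ with $t>s$, and let $y=v_1^mx$ for any $m>0$ for which this is defined.*

1. *For $0\le n\le s$, we have $x\in F^n$ if and only if $y\in F^n$.*
2. *The class $x$ is evil if and only if $y\in F^{s+1}$.*

We use no result of [2]. Besides standard homological algebra, we quote only facts (F1)–(F3) below. These are the classical facts through which "evil" and "$v_1^mx$" are defined.

Replacing $\mathbb F_2$ by the $A(0)$-free comodule $\bar H$ is an idea of Adams [1], and it is also the starting point in [2]. Li [6], following Krause, similarly uses the fibre of $h_0$-localization. We make two changes to the strategy of [2].

* We replace $\bar H$ by a syzygy $K$ that maps to $\mathbb F_2$. This removes a shift in cohomological degree.
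* We never compare the spectral sequences of $K$ and $\mathbb F_2$. We lift classes in the tower for $K$, and test the lifts by their images in the $E_1$-term for $\mathbb F_2$.

## 2. Definitions and classical facts

Comodules are left comodules over $A_*=\mathbb F_2[\zeta_1,\zeta_2,\dots]$, bounded below and of finite type. The $\zeta_i$ are the conjugates of Milnor's generators. We write $\mathrm{Ext}_B(M)$ for $\mathrm{Ext}_{B_*}(\mathbb F_2,M)$, and a single superscript denotes cohomological degree. A comodule is *$A(0)$-free* if its $Q_0$-homology vanishes. This property is preserved by tensoring with any comodule.

Put
$$W_N=(A/\!/A(N))_*=\mathbb F_2[\zeta_1^{2^{N+1}},\zeta_2^{2^N},\dots,\zeta_{N+1}^2,\zeta_{N+2},\dots].$$
Restriction to $A(N)$, followed by the augmentation $W_N\to\mathbb F_2$, is the change-of-rings isomorphism
$$\mathrm{Ext}_A(W_N\otimes M)\cong \mathrm{Ext}_{A(N)}(M).\tag{1}$$
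Under it, the unit $M\to W_N\otimes M$ induces the restriction map $\rho_N:\mathrm{Ext}_A(M)\to\mathrm{Ext}_{A(N)}(M)$. We abbreviate
$$H=W_0,\quad \bar H=H/\mathbb F_2,\quad R=W_1,\quad C=R/\mathbb F_2,\quad C^n=C^{\otimes n},\quad r=\rho_1 .$$
Note that $C^n$ vanishes below degree $4n$.

### The resolution

The sequence $0\to M\to R\otimes M\to C\otimes M\to0$ gives an exact sequence, natural in $M$,
$$\mathrm{Ext}^{\sigma-1}_{A(1)}(M)\xrightarrow{q}\mathrm{Ext}_A^{\sigma-1}(C\otimes M)\xrightarrow{\delta}\mathrm{Ext}_A^{\sigma}(M)\xrightarrow{r}\mathrm{Ext}^\sigma_{A(1)}(M).\tag{2}$$
For $M=C^n$, $n\ge0$, these sequences form the exact couple of the algebraic bo-resolution, with $E_1^n=\mathrm{Ext}_{A(1)}(C^n)$.

An *$n$-lift* of $x\in\mathrm{Ext}_A^{s,t}(M)$ is a class $z\in\mathrm{Ext}_A^{s-n,t}(C^n\otimes M)$ with $\delta^nz=x$. By definition, $x\in F^n$ if $x$ has an $n$-lift. The *bo-filtration* of $x\neq0$ is the largest such $n$, and it is at most $s$. For this $n$, the elements of $E_1$ that detect $x$ are the classes $r(z)$, where $z$ is an $n$-lift. By exactness,
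$$x\in F^{n+1}\iff x\text{ has an $n$-lift $z$ with }r(z)=0.\tag{3}$$

Let $\beta=v_1^4$ be the nonzero element of $\mathrm{Ext}^{4,12}_{A(1)}(\mathbb F_2)$.

**(F1)** (Mahowald [7], Milgram [9]; see also [4, §3.1].) *The submodule $V^n\subset\mathrm{Ext}_{A(1)}(C^n)$ of $\beta$-power torsion is concentrated in cohomological degree $0$.*

This is the evil summand of [2]. The complementary summand comes from Adams covers of bo and bsp and has no $\beta$-torsion. Since $V^n$ is a submodule in degree $0$, it is killed by $h_0$ and by $\beta$. Thus
$$h_0V^n=0,\qquad V^n=\ker\beta^j\quad\text{for every } j\ge1.\tag{4}$$

A nonzero $x\in\mathrm{Ext}^{s,t}_A(\mathbb F_2)$ is *evil* if it is detected by an element of some $V^n$. By (F1) this forces $n=s$. So
$$x\text{ is evil}\iff x\text{ has an $s$-lift $z$ with }r(z)\in V^s.\tag{5}$$

### Periodicity

The next two facts are due to Adams [1].

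**(F2)** *There are classes $\omega_N\in\mathrm{Ext}_{A(N)}^{2^N,\,3\cdot2^N}(\mathbb F_2)$ for $N\ge2$, such that $\omega_{N+1}$ restricts to $\omega_N^2$ and $\omega_2$ restricts to $\beta$.*

**(F3)** *If $M$ is $A(0)$-free and vanishes below degree $l$, then $\mathrm{Ext}^{\sigma,\tau}_A(M)=0$ for $\tau-3\sigma<l-2$.*

Following [2, 5, 8], a class $x\in\mathrm{Ext}_A(\mathbb F_2)$ is *$v_1$-periodic* if its image in $\varprojlim_N\omega_N^{-1}\mathrm{Ext}_{A(N)}(\mathbb F_2)$ is nonzero. Otherwise it is *$v_1$-torsion*.

The following two lemmas also go back to Adams. We include their short proofs.

**Lemma 1.** *Let $M$ be $A(0)$-free and zero below degree $l$. In bidegree $(\sigma,\tau)$, the map $\rho_N$ is surjective if $\tau-3\sigma<l+2^{N+1}-2$, and bijective if $\tau-3\sigma<l+2^{N+1}-5$.*

*Proof.* Put $M'=(W_N/\mathbb F_2)\otimes M$. By (1), the cokernel of $\rho_N$ embeds in $\mathrm{Ext}_A^{\sigma,\tau}(M')$, and its kernel is a quotient of $\mathrm{Ext}_A^{\sigma-1,\tau}(M')$. Now apply (F3) to $M'$, which is $A(0)$-free and zero below degree $l+2^{N+1}$. ∎

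**Lemma 2.** *If $M$ is $A(0)$-free, then $\beta:\mathrm{Ext}^\sigma_{A(1)}(M)\to\mathrm{Ext}^{\sigma+4}_{A(1)}(M)$ is surjective for $\sigma\ge0$ and bijective for $\sigma>0$.*

*Proof.* With $U=A(1)/A(1)\mathrm{Sq}^1$, there is the standard exact sequence of $A(1)$-modules
$$0\to\Sigma^{12}\mathbb F_2\to\Sigma^7U\xrightarrow{\cdot \mathrm{Sq}^3}\Sigma^4A(1)\xrightarrow{\cdot \mathrm{Sq}^2}\Sigma^2A(1)\xrightarrow{\cdot \mathrm{Sq}^2}U\to\mathbb F_2\to0 .$$
Tensoring with the dual $M^*$ makes the four middle terms free, since $U\otimes M^*\cong A(1)\otimes_{A(0)}M^*$. By dimension shifting, multiplication by the class of this extension has the stated properties. The class is nonzero, because some $A(0)$-free modules are not $A(1)$-free. Hence it is $\beta$. ∎

Fix $N\ge2$ and a positive multiple $m$ of $2^N$. Put $\omega=\omega_N^{m/2^N}$ and $v=\beta^{m/4}$. Multiplication by $\omega$ does not change $\tau-3\sigma$. So in the bijective range of Lemma 1 there is a unique homomorphism
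$$P:\mathrm{Ext}_A^{\sigma,\tau}(M)\to\mathrm{Ext}_A^{\sigma+m,\tau+3m}(M)\qquad\text{with}\qquad\rho_N(Pa)=\omega\,\rho_N(a).$$
Restricting further to $A(1)$ gives
$$r(Pa)=v\,r(a).\tag{6}$$
Connecting homomorphisms of short exact sequences of comodules commute with $\rho_N$ and $\omega$. They therefore commute with $P$ whenever $P$ is defined on their source and target.

Call $N\ge 2$ *admissible* for $x\in\mathrm{Ext}_A^{s,t}(\mathbb F_2)$ if
$$t>s\qquad\text{and}\qquad t-3s<2^{N+1}-6.\tag{7}$$
Since $\mathrm{Ext}_A(H)=\mathbb F_2[h_0]$, the connecting map $\partial:\mathrm{Ext}_A^{s-1,t}(\bar H)\to\mathrm{Ext}_A^{s,t}(\mathbb F_2)$ is then bijective. By Lemma 1 with $l=2$, the operator $P$ is defined on its source. One sets
$$v_1^mx=\partial P\partial^{-1}x .$$
This is the definition in [2, §5], on the same range. By (F2), the result is the same for all admissible $N$ with $2^N\mid m$.

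## 3. The comodule $K$

Since $\zeta_1$ is primitive, $H\oplus\mathbb F_2\{\zeta_1\}$ is a subcomodule of $A_*$. Define
$$K=\Sigma^{-1}\big(H\oplus\mathbb F_2\{\zeta_1\}\big).$$
It vanishes below degree $-1$ and lies in an exact sequence
$$0\to\Sigma^{-1}H\to K\xrightarrow{\varepsilon}\mathbb F_2\to0.\tag{8}$$
It is $A(0)$-free, because the $Q_0$-homology of $H$ is spanned by $1=Q_0\zeta_1$. We also write $\varepsilon$ for the maps it induces on Ext.

Suppose (7) holds. Then Lemma 1, with $l=4n-1$, shows that

> $P$ is defined on $\mathrm{Ext}_A^{s-n,t}(C^n\otimes K)$ for every $0\le n\le s$.

Indeed, the required inequality is $t-3s<2^{N+1}-6+n$.

**Lemma 3.**

(a) *If $z\in\mathrm{Ext}_A(M)$ and $h_0\,r(z)=0$, then $z$ lies in the image of $\varepsilon:\mathrm{Ext}_A(M\otimes K)\to\mathrm{Ext}_A(M)$.*

(b) *For $t>s$, each $x\in\mathrm{Ext}_A^{s,t}(\mathbb F_2)$ equals $\varepsilon\tilde x$ for a unique $\tilde x\in\mathrm{Ext}^{s,t}_A(K)$.*

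(c) *If $N$ is admissible for $x$, then $v_1^mx=\varepsilon P\tilde x$.*

*Proof.* (a) Tensor (8) with $M$. The obstruction to lifting $z$ is its image under the connecting map, which lies in
$$\mathrm{Ext}_A(M\otimes\Sigma^{-1}H)\cong\mathrm{Ext}_{A(0)}(\Sigma^{-1}M).$$
Over $A(0)$, the projection $A_*\to A(0)_*$ maps (8) to the extension
$$0\to\Sigma^{-1}\mathbb F_2\to\Sigma^{-1}A(0)_*\to\mathbb F_2\to0,$$
whose class is $h_0$. On $H$ this projection is the augmentation. By the description of (1), the obstruction is therefore $h_0\rho_0(z)$. This is the restriction of $h_0r(z)=0$.

(b) This follows from (8), because $\mathrm{Ext}_A(\Sigma^{-1}H)$ is concentrated in stem $-1$.

(c) We have $A_*=H\oplus H\zeta_1$, and $a+b\zeta_1\mapsto b$ defines a surjective comodule map $\Sigma^{-1}A_*\to H$. The preimage of $\mathbb F_2$ is $K$, and the map restricts to $\varepsilon$ there. Hence $\partial=\varepsilon\partial'$, where $\partial'$ is the connecting map of
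$$0\to K\to\Sigma^{-1}A_*\to\bar H\to0.$$
If $x=\partial x'$, then $\tilde x=\partial'x'$. So $\varepsilon P\tilde x=\varepsilon\partial'Px'=\partial Px'=v_1^mx$. ∎

## 4. Proof of Theorem B

Let $N$ be admissible for $x$, with $2^N\mid m$, and let $y=v_1^mx$. By Lemma 3, $\tilde y=P\tilde x$.

**Lemma 4.** *For $0\le n\le s$, the operator $P$ maps the set of $n$-lifts of $\tilde x$ onto the set of $n$-lifts of $\tilde y$.*

*Proof.* Since $P$ commutes with $\delta$, it takes lifts to lifts. We prove surjectivity by induction, the case $n=0$ being trivial. Assume it for some $n<s$, and put $M=C^n\otimes K$.

We first check that
$$Pq(u)=q(vu)\qquad\text{for }u\in\mathrm{Ext}_{A(1)}^{s-n-1,t}(M).\tag{9}$$
Let $a\in\mathrm{Ext}_A^{s-n-1,t}(R\otimes M)$ correspond to $u$ under (1). By the surjectivity in Lemma 1, there is $b\in\mathrm{Ext}_A(R\otimes M)$ with $\rho_Nb=\omega\rho_Na$; the inequality needed is again $t-3s<2^{N+1}-6+n$. Restricting to $A(1)$ and augmenting shows that $b$ corresponds to $vu$. Projecting to $C\otimes M$ then gives $\rho_Nq(vu)=\omega\rho_Nq(u)$, which is (9).

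Now let $w$ be an $(n+1)$-lift of $\tilde y$. By induction, $\delta w=Pz$ for some $n$-lift $z$ of $\tilde x$. By (6) and (2),
$$v\,r(z)=r(Pz)=r(\delta w)=0 .$$
Since $z$ has cohomological degree $s-n>0$, Lemma 2 gives $r(z)=0$. So $z=\delta z_1$ for some $z_1$.

We have $\delta(w-Pz_1)=0$, so $w-Pz_1$ lies in the image of $q$. Since $s-n-1\ge0$, Lemma 2 lets us write it as $q(vu)$. By (9),
$$w=P(z_1+q(u)),$$
and $z_1+q(u)$ is an $(n+1)$-lift of $\tilde x$. ∎

*Proof of Theorem B.* For $0\le n\le s$, we claim that the following are equivalent.

* (i) $x$ has an $n$-lift $z$ with $v\,r(z)=0$.
* (ii) $\tilde x$ has an $n$-lift $z'$ with $v\,r(\varepsilon z')=0$.
* (iii) $\tilde y$ has an $n$-lift $w'$ with $r(\varepsilon w')=0$.
* (iv) $y$ has an $n$-lift $w$ with $r(w)=0$.

Applying $\varepsilon$ gives (ii)⇒(i) and (iii)⇒(iv).

If $z$ is as in (i), then $h_0r(z)=0$ by (4). So $z=\varepsilon z'$ by Lemma 3(a), and $\delta^nz'=\tilde x$ by the uniqueness in Lemma 3(b). This proves (i)⇒(ii). The same use of Lemma 3 proves (iv)⇒(iii).

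Finally, $r(\varepsilon Pz')=v\,r(\varepsilon z')$ by (6). So (ii)⇔(iii) follows from Lemma 4, and the claim holds.

By (3), condition (iv) says that $y\in F^{n+1}$. For $n<s$, the class $r(z)$ in (i) has positive cohomological degree, so (F1) and (3) show that (i) says $x\in F^{n+1}$. For $n=s$, (4) and (5) show that (i) says $x$ is evil. ∎

## 5. Proof of Theorem A

It remains to relate $v_1$-torsion, which is defined by an inverse limit, to the operators $v_1^m$. The following equivalence is stated in [2, §7]. We supply a proof.

**Lemma 5.** *Let $N$ be admissible for $x\in\mathrm{Ext}_A^{s,t}(\mathbb F_2)$. Then $x$ is $v_1$-torsion if and only if $v_1^mx=0$ for some positive multiple $m$ of $2^N$.*

*Proof.* Every $L\ge N$ is also admissible, and for $k\ge1$ the definition gives
$$\rho_L\big(v_1^{2^Lk}x\big)=\omega_L^k\,\rho_L(x).$$
If $v_1^mx=0$, then the same holds for every multiple of $m$. So $\rho_L(x)$ is $\omega_L$-power torsion for all $L\ge N$, and $x$ is $v_1$-torsion.

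Conversely, let $x$ be $v_1$-torsion. Choose $L\ge N$ such that $e=2^{L-N+2}$ exceeds $t-s+1$. Choose $k\ge1$ with $\omega_L^k\rho_L(x)=0$, and put $m=2^Lk$. Then $\varepsilon\rho_L(P\tilde x)=0$. By (8), $\rho_L(P\tilde x)$ comes from a class
$$u\in\mathrm{Ext}_{A(L)}^{s+m,\;t+3m+1}(H).$$
It suffices to show that $u$ restricts to zero on $A(N)$. For then $\rho_N(P\tilde x)=0$, so $P\tilde x=0$ by Lemma 1, and $v_1^mx=0$.

Applying (1) twice gives $\mathrm{Ext}_{A(L)}(H)\cong\mathrm{Ext}_{A(0)}(W_L)$. Under this identification, restriction to $A(N)$ is induced by the inclusion $W_L\subset W_N$. Since $s+m>0$, the class $u$ is a $Q_0$-homology class of $W_L$ in degree $t-s+1+2m$.

The operator $Q_0$ is the derivation with $Q_0\zeta_{i+1}=\zeta_i^2$. Hence
$$H_*(W_L;Q_0)=\mathbb F_2\big[\zeta_i^{2^{L+2-i}}:1\le i\le L\big].$$
The generators with $i>N$ become boundaries in $W_N$. Those with $i\le N$ have degree divisible by $e$. So the map to $H_*(W_N;Q_0)$ is zero in degrees not divisible by $e$. The degree of $u$ is one of these, because $e\mid 2m$ and $0<t-s+1<e$. ∎

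*Proof of Theorem A.* If $t=s$, then $x=h_0^s$. Its restriction to $A(1)$ is not $\beta$-power torsion, so $x$ is $v_1$-periodic and good, of filtration $0$. Now let $t>s$, so that all large $N$ are admissible.

1. If $x$ is $v_1$-torsion, then some $v_1^mx$ is zero by Lemma 5. It therefore lies in $F^{s+1}$, and $x$ is evil by Theorem B.

2. If $t<4s$, then $C^s$ is zero in degree $t$, so $x$ has no $s$-lift. Thus $x$ is good by (5), and it is $v_1$-periodic by part 1.

3. For admissible $N$ and any positive multiple $m$ of $2^N$, the class $y=v_1^mx$ is defined and has bidegree $(s+m,t+3m)$. It lies above the 1/3-line as soon as $m>t-4s$. It is nonzero by Lemma 5. Let $n$ be its bo-filtration. By Theorem B, $x$ is good if and only if $y\notin F^{s+1}$, that is, if and only if $s\ge n$. ∎
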